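# A short proof that nearby local optima are hard to reach

Claude

*Autonomous unpublished manuscript*

## Abstract

Ganian, Hoang, Komusiewicz and Morawietz proved that, unless FPT = W[1], one cannot find an improving sequence to a local optimum in time $g(\ell)\cdot\mathrm{poly}$, where $\ell$ is the distance to the nearest local optimum. Their theorem covers Weighted Independent Set with 3-swaps and Max-Circuit with flips. We give a short, self-contained proof based on one explicit binary counter. It uses no PLS-reduction and no earlier lower bound for local search. It also weakens the hypothesis to FPT ≠ W[2] for independent sets and to FPT ≠ W[P] for circuits. Both of these hypotheses are necessary.

## 1. Introduction

We consider two local search problems, both with maximization objectives.

- **Weighted Independent Set/3-Swap.** The solutions are the independent sets of a vertex-weighted graph, and the value of a solution is its weight. Solutions $S,S'$ are neighbours if $|S\triangle S'|\le 3$.
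- **Max-Circuit/Flip.** The solutions are the inputs of a Boolean circuit, and the value is the output read as a binary number. Solutions are neighbours if they differ in one bit.

An *improving sequence* moves at each step to a neighbour of strictly larger value. It is *maximal* if it ends in a local optimum. In the *pivoting problem* [1], the input $I$ is an instance together with an initial solution. The task is to output a maximal improving sequence starting at that solution.

Let $\ell$ be the least number of steps in such a sequence. We call the pivoting problem *FPT* if it can be solved in time $g(\ell)|I|^{O(1)}$ for a computable $g$. Our proofs apply whether or not $\ell$, or a promised upper bound on it, is supplied as the parameter.

### Previous work

The main theorem of Ganian, Hoang, Komusiewicz and Morawietz [1, Main Finding 2; Sections 4 and 5] says that neither pivoting problem is FPT unless FPT = W[1]. The same then holds for their generalizations, Subset Weight Optimization/$c$-Swap and Weighted Circuit/Flip. To our knowledge, theirs is the only previous proof. It has four stages.

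1. It invokes the theorem of Monien and Tscheuschner [2] that degree-four Max-Cut/Flip has the *all-exp property*: from some initial solutions, all maximal improving sequences are exponentially long.
2. It transfers this property to independent sets by a tight PLS-reduction, adapted from Komusiewicz and Morawietz [3]. This is the longest part.
3. It attaches the resulting instances to a gadget for Multicolored Independent Set.
4. It introduces $\ell$-tight PLS-reductions and constructs one to Max-Circuit/Flip.

Michel and Scott [4] simplified the construction in stage 1, and [5, 6] give direct all-exp constructions for valued constraint problems. These results concern flips, so the transfer to 3-swaps would still be needed.

### What is new

**Theorem 1.**

**(a)** If the pivoting problem of Weighted Independent Set/3-Swap is FPT, even just for positive integer weights, then FPT = W[2].

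**(b)** If the pivoting problem of Max-Circuit/Flip is FPT, then FPT = W[P].

Since FPT ⊆ W[1] ⊆ W[2] ⊆ W[P], this implies the theorem of [1].

Section 2 replaces stages 1 and 2 by an explicit graph whose heaviest independent sets are the states of a binary counter. Section 3 replaces stages 3 and 4 by letting a witness for a hard problem stop the counter. These two sections contain the whole proof. Section 4 adds some complements, including the converses of (a) and (b). We bypass the tight reduction from Max-Cut and do not reprove it.

Apart from the simulation of polynomial-time algorithms by circuits, we use only these textbook facts [7], each with parameter $k$.

- Deciding whether a graph has a dominating set of size at most $k$ is W[2]-complete.
- Deciding whether there is a satisfying assignment with exactly $k$ true variables is W[P]-complete for circuits and W[2]-complete for CNF formulas.

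**Borrowed ideas.** The plan of offering a short exit or an exponential detour, and then clocking the algorithm, comes from [1]. Our counter adapts two devices from the reductions in [1, 3]: a biclique that protects a bit, and a clique of auxiliary vertices that absorbs and releases weight. Lemma 2 describes an induced path in a hypercube, or "snake". Snakes are a familiar way to force long ascents; see for example [8].

## 2. The counter

### Counting one digit at a time

Fix $n\ge1$. We use words over the *digits* $0,1$ and a *star* $\star$, which marks an erased position. Positions $2i-1$ and $2i$ form *block* $i$. A word is *doubled* if it is a concatenation of blocks $00$ and $11$.

Read the doubled words of length $2n$ as $n$-bit numbers, least significant block first. Adding one replaces a prefix
$$A_i=1^{2i-2}00\qquad\text{by}\qquad B_i=0^{2i-2}11$$
for a unique $i$. We carry this out by erasing $A_i$ from right to left and then writing $B_i$ from left to right. This gives distinct words
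$$A_i=P_{i,0},\ P_{i,1},\ \dots,\ P_{i,4i}=B_i .$$
For $i=2$ they are
$$1100,\quad 110{\star},\quad 11{\star}{\star},\quad 1{\star}{\star}{\star},\quad {\star}{\star}{\star}{\star},\quad 0{\star}{\star}{\star},\quad 00{\star}{\star},\quad 001{\star},\quad 0011 .$$

A *pattern* is the empty word $\varepsilon$ or a word $P_{i,r}$ with $1\le i\le n$ and $0<r<4i$. There are $O(n^2)$ patterns.

Counting from $0^{2n}$ to $1^{2n}$ in this way gives a list $Z_0,\dots,Z_N$ with $N\ge 4(2^n-1)\ge 2^n$. The list consists of all words $Py$ of length $2n$ in which $P$ is a pattern and $y$ is doubled. Each occurs once, because a word determines its pattern: it is the prefix ending at the last star, or $\varepsilon$ if there is no star.

For a word $Z$, let
$$L(Z)=\{(j,b): Z\text{ has the digit } b \text{ in position } j\}.$$

**Lemma 2.** $|L(Z_s)\triangle L(Z_t)|=1$ if and only if $|s-t|=1$.

*Proof.* Consecutive words differ by erasing or writing one digit.

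Conversely, suppose that $Z_t$ arises from $Z_s=P_{i,r}\,y$ by filling in one star. In every listed word the stars, if any, form an interval ending at an even position. So the filled star is the leftmost one.

If a star remains, then $Z_t=P_{i,r'}\,y$ for some $r'$. If none remains, then $Z_t$ is doubled, so the new digit copies the other digit of its block. Then again $Z_t=P_{i,r'}\,y$, now with $r'\in\{0,4i\}$.

In both cases, erasing the last digit of $P_{i,r'}$ gives $P_{i,r}$. By construction, this means $r=r'\pm1$. ∎

### The graph

**Lemma 3.** In time polynomial in $n$ one can construct a graph $H$ with positive integer weights $w$ that has independent sets $C_0,\dots,C_N$ such that:

**(i)** $w(J)<w(C_0)<w(C_1)<\dots<w(C_N)$ for every other independent set $J$;

**(ii)** $|C_s\triangle C_t|$ equals $3$ if $|s-t|=1$, and exceeds $3$ if $|s-t|>1$.

*Proof.* The graph has a *digit vertex* $(j,b)$ for each $1\le j\le 2n$ and $b\in\{0,1\}$, and a *head* $h_P$ for each pattern $P$. Its edges are as follows.

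- $(j,0)$ is adjacent to $(j',1)$ whenever $j$ and $j'$ lie in the same block, including when $j=j'$.
- The heads form a clique.
- $h_P$ is adjacent to each $(j,b)\notin L(P)$ with $j\le |P|$.

If $Z_t$ has pattern $P$, put
$$C_t=\{h_P\}\cup L(Z_t).$$
This set is independent, since digits in the same block of $Z_t$ agree and $P$ is a prefix of $Z_t$.

*Every independent set $J$ lies in some $C_t$.* Let $h_P$ be the head in $J$, and take $P=\varepsilon$ if there is none. The digit vertices of $J$ in positions up to $|P|$ belong to $L(P)$. In each later block the digits of $J$ agree, so they extend to a doubled word $y$. Thus $J\subseteq\{h_P\}\cup L(Py)$.

*Distances.* Let $s\ne t$. If $C_s$ and $C_t$ have the same head, their words differ in a whole block. Then the words are not consecutive, and $|C_s\triangle C_t|\ge4$. If the heads differ, then
$$|C_s\triangle C_t|=2+|L(Z_s)\triangle L(Z_t)|\ge 3,$$
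with equality exactly when $|s-t|=1$, by Lemma 2. This proves (ii).

*Weights.* Let $M=2^{2n+1}$, and abbreviate $w(L(Z))$ to $w(Z)$. Define
$$w(j,b)=M+b\,2^j,\qquad w(h_\varepsilon)=M,\qquad w(h_{P_{i,r}})=M+w(A_i)-w(P_{i,r})+r .$$
A word with $d$ digits has weight in $[dM,(d+1)M)$. The pattern $P_{i,r}$ has fewer digits than $A_i$, so every vertex weighs at least $M$.

Consider the increment from $A_iy$ to $B_iy$. For $0\le r<4i$, the set belonging to $P_{i,r}\,y$ weighs $M+w(A_iy)+r$. The last set weighs $M+w(B_iy)$, and
$$w(B_iy)-w(A_iy)=2^{2i-1}+2^{2i}-\sum_{j=1}^{2i-2}2^j=4^i+2>4i .$$
So $w(C_t)$ is strictly increasing in $t$.

Finally, $w(C_N)-w(C_0)=\sum_{j=1}^{2n}2^j<M$. Any other independent set $J$ is a proper subset of some $C_t$, so $w(J)\le w(C_N)-M<w(C_0)$. This proves (i). ∎

For example, $n=1$ gives $M=8$ and the following five sets.

| word $Z_t$ | $00$ | $0\star$ | $\star\star$ | $1\star$ | $11$ |
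|---|---|---|---|---|---|
| digit weights | 8 + 8 | 8 | none | 10 | 10 + 12 |
| head weight | 8 | 17 | 26 | 17 | 8 |
| $w(C_t)$ | 24 | 25 | 26 | 27 | 30 |

## 3. Proof of Theorem 1

Both source problems ask for a *witness*: a subset of a given $n$-element set with a property that can be tested in polynomial time. We may assume that the parameter satisfies $1\le k\le n$. In each case we build, in polynomial time, a pivoting instance $I$ with two properties.

- **(Y)** If a witness exists, then $\ell\le k$.
- **(E)** If a maximal improving sequence from the initial solution has fewer than $2^n$ steps, then a witness can be read off its last solution.

These properties suffice. Suppose the pivoting problem is solvable in time $g(\ell)|I|^d$, where we may take $g$ nondecreasing. Put $T=g(k)|I|^d$. If $2^n\le T$, test all subsets. Otherwise run the algorithm for time $T$, and accept only if the set read off its output is a witness. If the algorithm expects $\ell$ as input, try each value from $0$ to $k$.

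This procedure never accepts wrongly. If a witness exists and $T<2^n$, then by (Y) the algorithm finishes in time. Its output has at most $T<2^n$ steps, so by (E) we accept. Hence the source problem is in FPT.

### (a) Independent sets

Let $G=(V,E)$ have $n$ vertices. A witness is a dominating set of size at most $k$.

Take $H$ from Lemma 3, and let $x=h_{0\star}$ be the vertex added in the step from $C_0$ to $C_1$. Modify $H$ as follows.

1. Multiply all weights by $k+1$.
2. Replace $x$ by a clique of copies $\{x_v:v\in V\}$, each with the weight and the neighbours of $x$.
3. For $j=1,\dots,k$, add a clique of *selectors* $\{q_{j,u}:u\in V\}$ of weight $1$. Join $q_{j,u}$ to $x_v$ whenever $u=v$ or $uv\in E$.

The initial solution is $C_0$, which does not contain $x$.

Let $S$ be an independent set of the new graph. Delete its selectors and rename its copy of $x$, if any, to $x$. This gives an independent set $\pi(S)$ of $H$. The weight of $S$ is $(k+1)\,w(\pi(S))$ plus its number of selectors, and that number is at most $k$.

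**Claim.** If $\pi(S)=C_t$ and $S\to S'$ is an improving step, then either $\pi(S')=C_t$, or $\pi(S')=C_{t+1}$ and the selectors are unchanged.

*Proof.* The selectors cannot make up a loss of $k+1$, so $w(\pi(S'))\ge w(C_t)$. By (i), $\pi(S')=C_{t'}$ for some $t'\ge t$. The step changes at least $|C_t\triangle C_{t'}|$ non-selectors, and at most three vertices in all. The claim now follows from (ii). ∎

*Property (Y).* Let $u_1,\dots,u_k$ dominate $G$, with repetitions allowed. Add $q_{1,u_1},\dots,q_{k,u_k}$ to $C_0$, one at a time. A further improving step cannot increase the number of selectors. By the Claim, it would have to keep these selectors and advance to $C_1$, and so add some $x_v$. But every $x_v$ is adjacent to a chosen selector. We have therefore reached a local optimum in $k$ steps.

*Property (E).* Let $S$ be a local optimum reached in fewer than $2^n$ steps. By the Claim, $\pi(S)=C_t$ with $t<N$. Put
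$$D=\{u: q_{j,u}\in S\text{ for some }j\},$$
so that $|D|\le k$. Suppose $D$ fails to dominate some $v\in V$. Then $x_v$ is adjacent to no selector in $S$. We can thus apply the swap from $C_t$ to $C_{t+1}$ to $S$, using the copy $x_v$ if the swap adds $x$. This is an improving 3-swap, a contradiction. So $D$ is a witness.

This proves part (a).

### (b) Circuits

Let $\Gamma$ be a circuit with $n$ inputs. A witness is a set $U$ of exactly $k$ inputs such that setting just these to true satisfies $\Gamma$.

Our solutions are pairs $(U,X)$, where $U$ is any set of inputs of $\Gamma$ and $X$ is any set of digit vertices. We encode a pair by its $n+4n$ membership bits. Define
$$f(U,X)=\begin{cases} w(C_N)+n+1 & \text{if $U$ is a witness},\\ w(C_t)+|U| & \text{if $U$ is not a witness and } X=L(Z_t)\text{ for some } t,\\ 0&\text{otherwise.}\end{cases}$$
This function is computable in polynomial time. Indeed, we can check whether $X=L(Py)$ for a pattern $P$ and a doubled word $y$ of total length $2n$, and in that case $w(C_t)=w(h_P)+w(X)$. So a circuit computing $f$ in binary can be built in polynomial time. The initial solution is $(\emptyset,L(Z_0))$.

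*Property (Y).* Adding the elements of a witness one at a time reaches a global maximum in $k$ improving flips.

*Property (E).* An improving sequence ends as soon as $U$ is a witness. Consider a maximal one in which this never happens. Its values are positive, so $X$ always has the form $L(Z_t)$. By Lemma 2, a flip increases $t$ by at most one. By the same lemma, moving to $L(Z_{t+1})$ is a single flip whenever $t<N$, and it improves $f$. So the sequence has at least $N\ge2^n$ steps.

This proves part (b) and completes the proof of Theorem 1. ∎

## 4. Complements

**The all-exp property.** By Lemma 3, the only maximal improving sequence from $C_0$ in $H$ is $C_0,\dots,C_N$. It has at least $2^n$ steps, while $H$ has $O(n^2)$ vertices and $O(n)$-bit weights. This reproves the all-exp property of Weighted Independent Set/3-Swap [1], where "exponential" means $2^{|I|^{\Omega(1)}}$ as in [6].

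**Larger swaps.** Theorem 1(a) holds for $c$-swaps for every fixed $c\ge3$. Build $H$ with $M=c\,2^{2n+1}$. Replace each digit vertex by $c-2$ pairwise nonadjacent copies with the same weight and neighbours, and multiply the head weights by $c-2$.

Every vertex still weighs at least $M$, and still $w(C_N)-w(C_0)<M$, so (i) holds. Consecutive sets are now at distance $c$. All other pairs are at distance at least $\min\{4(c-2),\,2+2(c-2)\}>c$. So (ii) and the proof of part (a) hold with $c$ in place of $3$.

**The hypotheses cannot be weakened.**

**Proposition 4.** The converses of Theorem 1(a) and 1(b) hold.

*Proof.* For $m=0,1,2,\dots$ we search for a maximal improving sequence $S_0,\dots,S_m$ from the initial solution $S_0$. The search succeeds at $m=\ell$.

We encode these sequences as the satisfying assignments of a CNF formula for (a), or of a circuit for (b). The encoding has size polynomial in $|I|+m$, and every satisfying assignment has at most $m+3m^2$ true variables. If FPT = W[2], respectively FPT = W[P], we can then decide satisfiability in FPT time. Fixing the variables one by one yields an assignment.

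For (b), use one variable for each statement "step $j$ flips bit $i$". A circuit checks that each step flips exactly one bit, that each step improves, and that $S_m$ is locally optimal.

For (a), use variables $y_{j,X}$ for "step $j$ toggles the vertex set $X$", where $|X|\le3$, and $z_{j,v}$ for "$v\in S_j\triangle S_0$". Each statement "$v\in S_j$" is then a literal. Impose these conditions.

- All $z_{0,v}$ are false, and for each step $j$ exactly one $y_{j,X}$ is true.
- For each $j,X,v$: if $y_{j,X}$ holds, then $z_{j,v}\neq z_{j-1,v}$ exactly when $v\in X$.
- If $y_{j,X}$ holds, then toggling $X$ in $S_{j-1}$ gains weight. This involves at most four variables.
- No $S_j$ contains both ends of an edge.
- Let $F,R$ be disjoint vertex sets with $|F|+|R|\le3$, where $F$ is independent and heavier than $R$. Then $S_m$ misses a vertex of $R$, or contains a vertex of $F$, or contains a neighbour of $F$ outside $R$.

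The last condition is one clause for each pair $(F,R)$, and it says that $S_m$ is locally optimal. The other conditions also have polynomial-size CNF encodings. A satisfying assignment has $m$ true $y$-variables and at most $3m^2$ true $z$-variables. ∎
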